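# A midpoint identity and the main theorems on parabelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy proved that every parabelian category is proto-exact, and that modules over the unit ball of a complete valued field form a parabelian category, as do pointed convex spaces. We give short, self-contained proofs of both theorems. The first is a direct diagram chase. For the second, one identity between midpoints replaces the whole geometric part of the original proof. We also show that the second theorem fails for general valued semirings, which answers two questions of Mozgovoy.

## 1. Statements and previous work

### The theorems

In a category with a zero object, a pair $(i,p)$ is *exact* if $i=\ker p$ and $p=\operatorname{coker} i$. We then call $i$ a *strict mono* and $p$ a *strict epi*. Following [M], a category with a zero object, kernels and cokernels is *parabelian* if:

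- **(P1)** the pullback of a strict epi along a strict mono exists and is a strict epi;
- **(P2)** the pushout of a strict mono along a strict epi exists and is a strict mono.

Proto-exact categories are due to Dyckerhoff and Kapranov [DK]. In the formulation of [M], a *proto-exact structure* is a class of exact pairs, closed under isomorphism, whose monos and epis contain the identities, are closed under composition, and satisfy the analogues of (P1) and (P2).

**Theorem A** ([M, Theorem 1.10]). *In a category with a zero object that satisfies* (P1) *and* (P2), *the class of all exact pairs is a proto-exact structure. In particular, every parabelian category is proto-exact.*

Now let $K$ be a semiring with a *valuation*: a multiplicative, subadditive map $|\cdot|\colon K\to\mathbb R_{\ge0}$ that vanishes exactly at $0$ and has $|1|=1$. Put
$$
\mathcal O_K=\{s\in K:|s|\le1\},\qquad
T(n)=\Big\{t\in K^n:\ \sum_i t_iu_i\in\mathcal O_K\ \text{ for all }u\in\mathcal O_K^n\Big\}.
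$$
An *$\mathcal O_K$-module* is an algebra over the monad $T$. Explicitly, it is a set $Z$ with an operation $Z^n\to Z$, written $z\mapsto t\cdot z=\sum_i t_iz_i$, for each $n\ge0$ and $t\in T(n)$. The axioms are
$$
e_i\cdot z=z_i,\qquad
\sum_i r_i\Big(\sum_j t_{ij}z_j\Big)=\sum_j\Big(\sum_i r_it_{ij}\Big)z_j ,
$$
where $e_i$ is the $i$-th standard basis vector. Thus two expressions built from the operations are equal whenever their formal expansions have the same coefficients.

For $K=\mathbb R$ the modules are the absolutely convex spaces, or Durov's $\mathbb Z_\infty$-modules [D]. For $K=\mathbb R_{\ge0}$ they are the pointed convex spaces.

**Theorem B.** *The category $\operatorname{Mod}(\mathcal O_K)$ is parabelian in each of the following cases.*

1. *$K$ is a complete valued field.*
2. *$K$ is a subsemiring of $\mathbb C$, with the usual absolute value, that contains $\frac12$ and contains $|s|/s$ and $1-|s|$ for every nonzero $s\in\mathcal O_K$.*

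Mozgovoy [M, §3.4] proved case 1. He noted that his argument also applies to semifields $K\subset\mathbb C$ that are closed under $s\mapsto|s|$ and contain $1-t$ for all $t\in K\cap(0,1)$. These include $\mathbb R_{\ge0}$, $\mathbb Q_{\ge0}$ and $\mathbb Q$. Case 2 covers all such semifields, and also rings such as $\mathbb Z[\frac12]$.

### The previous proofs, and what is new

The simplest earlier proofs that I know of these two statements are those in [M]. Parabelian categories have since been used in [K] and [JNR], and [K] quotes Theorem A from [M].

**Theorem B** is the harder result. Mozgovoy reduces it to the injectivity of a map $Y/X\to Z/X$, and then to a single generating relation of the quotient $Z/X$. He treats that relation in four steps:

1. He normalises it to a convex combination of two points.
2. He proves, by covering an interval and using induction, that a kernel containing an initial piece of a segment contains the whole half-open segment.
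3. He takes a convex hull, to place a triangle minus one vertex inside $Y$.
4. He joins the two related points by a chain of relations inside that triangle. The chain is not written out.

We keep his reduction, and prove it here. **The new point is that all four steps can be replaced by the identity (2) below**, which is checked by comparing coefficients. The argument uses no covering, iteration or convex hull.

**Theorem A** is formal. In [M] it is deduced from a lemma on cartesian squares, a lemma on bicartesian squares, and the pasting law for pushouts. We check the two universal properties directly and never need the square to be a pushout. This kind of chase is familiar from quasi-abelian and proto-abelian categories [S, A], so here I claim a shortening and not a new idea.

Section 4 gives a new counterexample, which is not needed for either proof.

Apart from elementary facts on categories and quotient algebras, the only result we use without proof is Ostrowski's theorem. As in [M], it serves only to identify the complete archimedean fields.

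## 2. Proof of Theorem A

Exact pairs are closed under isomorphism, and the pairs $(1_A,\ A\to0)$ and $(0\to A,\ 1_A)$ are exact. By duality, it remains to show that strict epis compose.

Let $(k,p)$ and $(i,q)$ be exact pairs, with $p\colon A\to B$ and $q\colon B\to C$. By (P1) there is a pullback square in which $e$ is epi:
$$
\begin{array}{ccccc}
P&\xrightarrow{\ e\ }&I\\
{\scriptstyle j}\downarrow\ \ &&\ \ \downarrow{\scriptstyle i}\\
A&\xrightarrow{\ p\ }&B&\xrightarrow{\ q\ }&C.
\end{array}
$$
A morphism $a$ satisfies $qpa=0$ exactly when $pa$ factors through $i$, that is, when $a$ factors through $j$. The morphism $j$ is mono, being a pullback of a mono. So $j=\ker(qp)$, and in particular $k$ factors through $j$.

Suppose $uj=0$. Then $uk=0$, so $u=vp$ for some $v$. Next $vie=uj=0$, so $vi=0$, and hence $v=wq$ for some $w$. Thus $u=wqp$, and $w$ is unique because $qp$ is epi. So $qp=\operatorname{coker}j$, and $(j,qp)$ is exact. ∎

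## 3. Proof of Theorem B

The module $\{0\}$, where $0$ is the empty sum, is a zero object. The kernel of a homomorphism $h$ is $h^{-1}(0)$. For a submodule $X\subset Z$, let $Z/X$ be the quotient by the least congruence that identifies every element of $X$ with $0$. The cokernel of a homomorphism into $Z$ with image $X$ is $Z\to Z/X$.

A kernel is always the kernel of its cokernel, and dually. So, up to isomorphism, the strict monos are the inclusions $h^{-1}(0)\subset Z$ and the strict epis are the maps $Z\to Z/X$.

Assume first that $K$ is as in case 2. For $s\in\mathcal O_K$ we then have $|s|\in K$, since $|s|=s\cdot(|s|/s)$ when $s\ne0$. Moreover,
$$
T(n)=\Big\{t\in K^n:\ \sum_i|t_i|\le1\Big\}. \tag{1}
$$
The inclusion $\supset$ is the triangle inequality. For $\subset$, taking $u=e_i$ shows that $t_i\in\mathcal O_K$. Then take $u_i=|t_i|/t_i$, with $u_i=0$ if $t_i=0$.

**Lemma.** *Let $h\colon Z\to W$ be a homomorphism, let $Y=h^{-1}(0)$, and let $X\subset Y$ be a submodule. Then $Y/X\to Z/X$ is injective.*

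*Proof.* Call a pair $(a,b)$ a *move* if
$$
a=sx+t\cdot z,\qquad b=t\cdot z,\qquad\text{where }(s,t)\in T(1+n),\ x\in X,\ z\in Z^n .
$$
Substituting $a$ and $b$ into one argument of an operation, with the other arguments fixed, gives another move. So the equivalence relation generated by the moves is a congruence. It contains $(x,0)$ for every $x\in X$. Hence two elements with the same image in $Z/X$ are joined by a finite chain of moves and reversed moves.

Every move has $h(a)=h(b)$, so a chain that starts in $Y$ stays in $Y$. Let $f\colon Y\to Y/X$ be the projection. It therefore suffices to prove $f(a)=f(b)$ for a move with $a,b\in Y$. The difficulty is that the $z_i$ need not lie in $Y$.

For $c\in Y$, put $c'=|s|c+t\cdot z$. Then $c'\in Y$, because $h(c')=t\cdot h(z)=h(b)=0$. Comparing coefficients gives
$$
\boxed{\ \tfrac12\,(sx+t\cdot z)+\tfrac12\,c\;=\;\tfrac12\,\big(sx+(1-|s|)\,c\big)+\tfrac12\,c'\ } \tag{2}
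$$
and all the operations here exist by (1). The same identity holds with $0$ in place of $x$.

The right side of (2) involves only the elements $x,c,c'$ of $Y$. Since $f(x)=0$, its image under $f$ does not change when $x$ is replaced by $0$. Hence
$$
f(\tfrac12a+\tfrac12c)=f(\tfrac12b+\tfrac12c)\qquad\text{for all }c\in Y .
$$
Taking $c=a$ and then $c=b$ gives $f(a)=f(\frac12a+\frac12b)=f(b)$. ∎

Write $\pi\colon Z\to Z/X$ for the projection. The Lemma says that $\pi$ induces an isomorphism $Y/X\cong\pi(Y)$ for every kernel $Y\subset Z$ that contains $X$. Both axioms follow.

**(P1).** Take a strict epi $\pi\colon Z\to Z/X$ and a strict mono $N=g^{-1}(0)\subset Z/X$. The pullback is $Y=\pi^{-1}(N)=(g\pi)^{-1}(0)$. This is a kernel containing $X$, and $\pi(Y)=N$. So $Y\to N$ is, up to isomorphism, the strict epi $Y\to Y/X$.

**(P2).** Take a strict mono $Y=h^{-1}(0)\subset Z$ and a strict epi $Y\to Y/X$. The pushout is $Z/X$, because a homomorphism out of $Z$ kills $X$ exactly when its restriction to $Y$ factors through $Y/X$. As $h$ kills $X$, we can write $h=g\pi$. Since $\pi$ is onto, $\pi(Y)=g^{-1}(0)$. So $Y/X\to Z/X$ is the kernel of $g$.

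This proves case 2.

For case 1, suppose first that the valuation is non-archimedean. Then $\mathcal O_K$ is a ring, $T(n)=\mathcal O_K^n$, and the modules are ordinary modules over this ring. The Lemma is immediate for these, and (P1) and (P2) follow as above.

If the valuation is archimedean, Ostrowski's theorem [N, Chapter II, Theorem 4.2] gives an isomorphism $\sigma$ of $K$ onto $\mathbb R$ or $\mathbb C$, and a number $\rho\in(0,1]$, such that $|s|=|\sigma s|^\rho$ for all $s\in K$. Neither $\mathcal O_K$ nor $T$ depends on $\rho$, so case 2 applies. ∎

## 4. A valued semiring for which Theorem B fails

Mozgovoy asks whether $\operatorname{Mod}(\mathcal O_K)$ is always parabelian [M, §3.4]. He also leaves open whether the algebras over every *hypoadditive* monad form a parabelian category [M, §3.2]. These are the finitary monads with zero whose coefficient maps $T(n)\to T(1)^n$ are injective. Each monad $T$ of Section 1 is hypoadditive, so the following example answers both questions negatively.

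**Proposition.** *Let $K=\mathbb N[\tau]$ be the semiring of polynomials with nonnegative integer coefficients, with the valuation $|s|=s(\frac12)$. Then $\operatorname{Mod}(\mathcal O_K)$ is not parabelian.*

*Proof.* The valuation is additive, so (1) holds: take $u=(1,\dots,1)$. A polynomial with nonzero constant term has valuation at least $1$, with equality only for the polynomial $1$. So each $t\in T(n)$ either is some $e_i$ or has all its entries divisible by $\tau$. Call $t$ *small* in the second case.

The set $D=\{0,1\}$ is a module under $t\cdot d=\sum_i t_i(0)\,d_i$, and every small operation on $D$ is identically $0$. Suppose an element $w$ of a module $M$ is not a value of any small operation on $M$. Then the indicator function of $w$ is a homomorphism $M\to D$, so $M\setminus\{w\}$ is a kernel in $M$.

Let $Z=T(2)$, with coordinatewise operations, and put $x=(1,0)$ and $z=(0,1)$. We apply the observation twice.

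- Values of small operations on $Z$ have second coordinate divisible by $\tau$. So $Y=Z\setminus\{z\}$ is a kernel in $Z$.
- Every element of $Y$ has second coordinate divisible by $\tau$. Hence values of small operations on $Y$ have second coordinate divisible by $\tau^2$. So $X=Y\setminus\{(\tau,\tau)\}$ is a kernel in $Y$.

However, $X$ is not a kernel in $Z$. It contains $x$ and $\tau z$, and any homomorphism $h$ on $Z$ that kills these satisfies
$$
h(\tau x+\tau z)=\tau\,0+\tau\,h(z)=h(\tau z)=0,
$$
although $\tau x+\tau z=(\tau,\tau)\notin X$. So strict monos are not closed under composition. By Theorem A, the category is not parabelian. ∎
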